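\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Nonvanishing and existence for the nonlinear Helmholtz equation]{A short proof of nonvanishing and existence for the nonlinear Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ev\'equoz and Weth that the equation
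$$
-\Delta u-k^2u=Q(x)|u|^{p-2}u,\qquad u\in W^{2,p}(\R^N),
$$
has a nontrivial real solution obeying a nonlinear far field relation, when $N\ge3$, $\frac{2(N+1)}{N-1}<p<\frac{2N}{N-2}$ and $Q\not\equiv0$ is bounded, nonnegative and periodic. Their nonvanishing theorem is deduced from the Kenig--Ruiz--Sogge estimate by Young's and H\"older's inequalities, with no frequency or dyadic decomposition. The solution is then found by maximizing a quadratic form. We also recover their multiplicity result for weights tending to zero at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves $e^{i\omega t}u(x)$ of the Klein--Gordon equation $\partial_t^2\psi-\Delta\psi+m\psi=Q(x)|\psi|^{p-2}\psi$ with $k^2:=\omega^2-m>0$ are described by real solutions of the nonlinear Helmholtz equation
\begin{equation}\label{eq:nlh}
-\Delta u-k^2u=Q(x)|u|^{p-2}u,\qquad u\in W^{2,p}(\R^N).
\end{equation}
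Such solutions are expected to decay too slowly to lie in $L^2(\R^N)$, so the usual energy functional cannot be used. Small solutions were constructed by Guti\'errez \cite{G} with a contraction argument, and compactly supported nonlinearities were treated in \cite{EW0}. For more general weights, Ev\'equoz and Weth \cite{EW} developed a dual variational method for the integral equation
\begin{equation}\label{eq:int}
u=\mR\bigl(Q|u|^{p-2}u\bigr),\qquad u\in L^p(\R^N),
\end{equation}
in which $\mR$ is the real part of the outgoing resolvent $\cR$ of $-\Delta-k^2$. Their solutions satisfy the far field relation
\begin{equation}\label{eq:far}
\lim_{R\to\infty}\frac1R\int_{B_R}\Bigl|u(x)+2\Bigl(\frac{2\pi}{k|x|}\Bigr)^{\frac{N-1}2}\Re\bigl[e^{ik|x|-\frac{i(N-1)\pi}4}g_u(\hat x)\bigr]\Bigr|^2dx=0,
\end{equation}
where $\hat x=x/|x|$ and
$$
g_u(\xi)=-\frac i4\Bigl(\frac{k^2}{2\pi}\Bigr)^{\frac{N-2}2}\mathcal F\bigl(Q|u|^{p-2}u\bigr)(k\xi),\qquad \xi\in S^{N-1}.
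$$
Let $N\ge3$ and $k>0$, and put $2_*=\frac{2(N+1)}{N-1}$ and $2^*=\frac{2N}{N-2}$. Our aim is a simple proof of the main theorem of \cite{EW}.

\begin{theorem}[{\cite[Theorem 1.1]{EW}}]\label{thm:per}
Suppose that $2_*<p<2^*$ and that $Q\in L^\infty(\R^N)\setminus\{0\}$ is nonnegative and $\Z^N$-periodic. Then there is a real strong solution $u\not\equiv0$ of \eqref{eq:nlh}, \eqref{eq:far} which lies in $W^{2,q}(\R^N)\cap\cC^{1,\alpha}(\R^N)$ for every $q\in[p,\infty)$ and $\alpha\in(0,1)$.
\end{theorem}

The same lemmas give the companion result at little extra cost.

\begin{theorem}[{\cite[Theorem 1.2]{EW}}]\label{thm:dec}
Suppose that $2_*\le p<2^*$ and that $Q\in L^\infty(\R^N)\setminus\{0\}$ is nonnegative with $Q(x)\to0$ as $|x|\to\infty$. Then there are real strong solutions $\pm u_n$ of \eqref{eq:nlh}, \eqref{eq:far}, with the regularity stated in Theorem~\ref{thm:per}, such that $\|u_n\|_p\to\infty$.
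\end{theorem}

The difficulty in Theorem~\ref{thm:per} is to keep a sequence of approximate solutions from spreading out. In \cite[Section 3]{EW} this is achieved by a nonvanishing theorem for $\cR$. Its proof splits the kernel in frequency, decomposes the resonant part dyadically in space, estimates each piece by the Stein--Tomas theorem and two complex interpolations, and ends with two summations over cubes. The later proofs known to us follow this strategy, for instance those of Ev\'equoz and Ye\c{s}il \cite{EY} for $p=2^*$ and of Weth and Ye\c{s}il \cite{WY} for symmetric functions.

We observe that these steps can all be omitted. Remove from the kernel its restriction to a small ball around the origin, which changes $\cR$ little in operator norm. What remains maps $L^{p'}$ into $L^\infty$. It also maps $L^{p'}$ into $L^{2_*}$, because it does so with each summand in $L^{p'}\subset L^1+L^{(2_*)'}$. Since $2_*<p<\infty$, an image which is not small in $L^p$ cannot be small in $L^\infty$, and this is nonvanishing. The same cut gives local compactness. We make two further simplifications: a direct maximization replaces the mountain pass and Palais--Smale arguments in the periodic case, and a Sobolev bootstrap replaces the Moser iteration and the local elliptic estimates of \cite{EW}. From harmonic analysis we quote only three linear estimates, all of which are quoted in \cite{EW} as well. No result proved in \cite{EW} is used.

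Several ingredients are not new. The dual formulation, the use of the singularity of the kernel to obtain positivity, the density argument for \eqref{eq:far} and the plan of the proof of Theorem~\ref{thm:dec} come from \cite{EW}. Interpolation between a smaller exponent and $L^\infty$ is a familiar way to find a nonzero weak limit. The instance closest to ours is due to Fanelli, Vega and Visciglia \cite{FVV}, for Fourier extension operators. The superadditivity argument in Section~\ref{sec:per} goes back to Lions \cite{L}, and Ev\'equoz \cite{E} identified the dual mountain pass level with a minimization over rays, which is equivalent to our maximization problem. Maximizers for convolution problems were also obtained in \cite{KS,M}, under Young-type integrability assumptions on the kernel which fail here.

Section~\ref{sec:res} collects the linear estimates, Section~\ref{sec:nonv} proves nonvanishing, and Section~\ref{sec:dual} contains the dual formulation and the regularity of solutions. Theorems~\ref{thm:dec} and~\ref{thm:per} are proved in Sections~\ref{sec:dec} and~\ref{sec:per}, which are independent of each other. The pointwise asymptotics obtained in \cite[Theorem 1.3]{EW} for $N=3,4$ are not discussed.

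As for notation, $B_R(x)$ is the open ball with center $x$ and radius $R$, $B_R=B_R(0)$ and $M_R=\R^N\setminus B_R$. Function spaces are taken over $\R^N$ unless a domain is indicated. We write $\|\cdot\|_q$ for the $L^q$-norm, $q'=\frac q{q-1}$, $\ps fg=\int_{\R^N}fg\,dx$ and $\mathcal Ff(\xi)=(2\pi)^{-N/2}\int_{\R^N}e^{-ix\cdot\xi}f(x)\,dx$. Constants may depend on $k$. We always assume $2_*\le p<2^*$.

\section{Linear estimates and the far field}\label{sec:res}

In this section and the next, functions may be complex-valued. The outgoing fundamental solution of $-\Delta-k^2$ is
$$
\Phi(x)=\frac i4\Bigl(\frac k{2\pi|x|}\Bigr)^{\frac{N-2}2}H^{(1)}_{\frac{N-2}2}(k|x|).
$$
It is radial and smooth away from $0$. By the asymptotics of the Hankel function \cite[Section 5.16]{Leb},
\begin{align}
\Phi(x)&=(c_N+o(1))\,|x|^{2-N}\quad\text{with }c_N>0,&&\text{as }x\to0,\label{eq:zero}\\
\Phi(x)&=\frac i2\,k^{\frac{N-3}2}\,\frac{e^{ik|x|-\frac{i(N-1)\pi}4}}{(2\pi|x|)^{\frac{N-1}2}}\bigl(1+O(|x|^{-1})\bigr),&&\text{as }|x|\to\infty.\label{eq:infty}
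\end{align}
We use the following three estimates. The case of general $k$ follows from $k=1$ by scaling.

\begin{theorem}\label{thm:lin}
For $2_*\le q\le2^*$ there is $C>0$ such that, for all $f\in\cC_c^\infty$,
\begin{align}
\|\Phi*f\|_q&\le C\|f\|_{q'},\label{eq:KRS}\\
\sup_{R\ge1/k}\frac1R\int_{B_R}|\Phi*f|^2\,dx&\le C\|f\|_{q'}^2,\label{eq:G}\\
\int_{S^{N-1}}|\mathcal Ff(k\xi)|^2\,d\sigma(\xi)&\le C\|f\|_{q'}^2.\label{eq:ST}
\end{align}
\end{theorem}

Estimate \eqref{eq:KRS} is due to Kenig, Ruiz and Sogge \cite[Theorem 2.3]{KRS}, \eqref{eq:G} is the limit case of \cite[Theorem 7]{G}, and \eqref{eq:ST} is the Stein--Tomas theorem \cite{T}. The last two serve only to verify \eqref{eq:far}.

For $\eps>0$ we write
$$
\Phi=S_\eps+T_\eps,\qquad S_\eps=1_{B_\eps}\Phi,\qquad T_\eps=1_{M_\eps}\Phi .
$$
Let $2_*\le q<2^*$. Then $\frac q2(N-2)<N<\frac q2(N-1)$, so \eqref{eq:zero} and \eqref{eq:infty} give $S_\eps\in L^{q/2}$ and $T_\eps\in L^q$. By Young's inequality,
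\begin{equation}\label{eq:young}
\|S_\eps*f\|_q\le\|S_\eps\|_{q/2}\|f\|_{q'},\qquad
\|T_\eps*f\|_\infty\le\|T_\eps\|_q\|f\|_{q'}.
\end{equation}
In particular, $\cR f:=\Phi*f$ converges absolutely almost everywhere for $f\in L^{q'}$, and $\cR:L^{q'}\to L^q+L^\infty$ is continuous. By density, the estimates \eqref{eq:KRS}--\eqref{eq:ST} therefore hold for every $f\in L^{q'}$, and so does the identity $(-\Delta-k^2)\cR f=f$ in the sense of tempered distributions.

\begin{proposition}\label{prop:far}
For $f\in L^{p'}$ put
$$
Ef(x)=\cR f(x)-\frac i2\Bigl(\frac{2\pi}{k|x|}\Bigr)^{\frac{N-1}2}\Bigl(\frac{k^2}{2\pi}\Bigr)^{\frac{N-2}2}e^{ik|x|-\frac{i(N-1)\pi}4}\,\mathcal Ff(k\hat x).
$$
Then $\frac1R\int_{B_R}|Ef|^2\,dx\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Let $\varphi\in\cC_c^\infty$. Uniformly for $y$ in the support of $\varphi$ we have $|x-y|=|x|-\hat x\cdot y+O(|x|^{-1})$ as $|x|\to\infty$. Inserting this and \eqref{eq:infty} into $\Phi*\varphi$ gives $E\varphi(x)=O(|x|^{-\frac{N+1}2})$. Since $E\varphi\in L^2_{\rm loc}$, it follows that $E\varphi\in L^2$. By \eqref{eq:G}, and by \eqref{eq:ST} in polar coordinates,
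$$
\limsup_{R\to\infty}\frac1R\int_{B_R}|Ef|^2\,dx=\limsup_{R\to\infty}\frac1R\int_{B_R}|E(f-\varphi)|^2\,dx\le C\|f-\varphi\|_{p'}^2 .
$$
The right-hand side can be made arbitrarily small.
\end{proof}

\section{Local compactness and nonvanishing}\label{sec:nonv}

\begin{theorem}\label{thm:nonv}
Let $(f_n)_n$ be a bounded sequence in $L^{p'}$.
\begin{itemize}
\item[(i)] If $f_n\weakto0$, then $\cR f_n\to0$ in $L^p(B_R)$ for every $R>0$.
\item[(ii)] If $p>2_*$ and $f_n(\cdot+z_n)\weakto0$ for every sequence $(z_n)_n\subset\Z^N$, then $\cR f_n\to0$ in $L^p(\R^N)$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\|f_n\|_{p'}\le1$. By \eqref{eq:young}, $\sup_n\|S_\eps*f_n\|_p\le\|S_\eps\|_{p/2}$, and this tends to $0$ with $\eps$. It therefore suffices to fix $\eps>0$ and to prove both claims for $w_n:=T_\eps*f_n$ in place of $\cR f_n$.

(i) Translation is continuous in $L^p$, so the set $\{T_\eps(x-\cdot):|x|\le R\}$ is compact in $L^p$. Since $f_n\weakto0$, it follows that $w_n(x)=\ps{T_\eps(x-\cdot)}{f_n}\to0$ uniformly for $|x|\le R$.

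(ii) The functions $w_n$ are bounded by \eqref{eq:young}. Choose $z_n\in\Z^N$ such that the supremum of $|w_n|$ over $z_n+[0,1]^N$ is at least $\frac12\|w_n\|_\infty$. The proof of (i), applied to $f_n(\cdot+z_n)$, shows that $\|w_n\|_\infty\to0$.

Now put $r=2_*$ and write $f_n=a_n+b_n$, where $a_n=f_n1_{\{|f_n|>1\}}$. Since $1<p'<r'$, we have $\|a_n\|_1\le1$ and $\|b_n\|_{r'}\le1$. Young's inequality and \eqref{eq:KRS} with $q=r$ give
$$
\|w_n\|_r\le\|T_\eps*a_n\|_r+\|\Phi*b_n\|_r+\|S_\eps*b_n\|_r\le\|T_\eps\|_r+C+\|S_\eps\|_{r/2}.
$$
Hence $\|w_n\|_p^p\le\|w_n\|_r^r\,\|w_n\|_\infty^{p-r}\to0$.
\end{proof}

\begin{remark}
Part (ii) contains the nonvanishing theorem \cite[Theorem 3.1]{EW}. Indeed, if $\limsup_n|\ps{f_n}{\cR f_n}|>0$, then (ii) yields $z_n\in\Z^N$, $R>0$ and $\varphi\in\cC_c^\infty(B_R)$ with $\ps{f_n(\cdot+z_n)}\varphi\not\to0$. By H\"older's inequality, $\int_{B_R(z_n)}|f_n|^{p'}dx$ is bounded away from $0$ along a subsequence.
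\end{remark}

\section{The dual formulation}\label{sec:dual}

From now on all functions are real-valued, and $Q\in L^\infty\setminus\{0\}$ is nonnegative. Let $\Psi=\Re\Phi$ and $\mR f=\Psi*f=\Re\cR f$. Following \cite{EW}, we consider
$$
\mK:L^{p'}\to L^p,\qquad \mK v=Q^{\frac1p}\,\mR\bigl(Q^{\frac1p}v\bigr).
$$
This operator is bounded by \eqref{eq:KRS}, and $\ps v{\mK w}=\ps w{\mK v}$ because $\Psi$ is even. By Theorem~\ref{thm:nonv}(i),
\begin{equation}\label{eq:loc}
v_n\weakto0\ \text{ in }L^{p'}\quad\Longrightarrow\quad \mK v_n\to0\ \text{ in }L^p(B_R)\text{ for all }R>0 .
\end{equation}
The quadratic form of $\mK$ takes positive values. To see this, fix a point $x_0$ in the support of the measure $Q\,dx$, and let $e_\delta$ be the multiple of $1_{B_\delta(x_0)}$ with $\int Q^{1/p}e_\delta\,dx=1$. Then \eqref{eq:zero} gives
\begin{equation}\label{eq:pos}
\ps{e_\delta}{\mK e_\delta}\ge\inf_{0<|x|<2\delta}\Psi(x)\to\infty\qquad\text{as }\delta\to0 .
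\end{equation}

\begin{lemma}\label{lem:sol}
Suppose that $v\in L^{p'}$ satisfies $\mK v=|v|^{p'-2}v$. Then $u=\mR(Q^{1/p}v)$ is a strong solution of \eqref{eq:nlh} which satisfies \eqref{eq:int} and \eqref{eq:far}. It lies in $W^{2,q}\cap\cC^{1,\alpha}$ for all $q\in[p,\infty)$ and $\alpha\in(0,1)$, and $\int Q|u|^p\,dx=\|v\|_{p'}^{p'}$.
\end{lemma}

\begin{proof}
We have $u\in L^p$ and $Q^{1/p}u=|v|^{p'-2}v$. Hence $Q|u|^p=|v|^{p'}$ and $f:=Q|u|^{p-2}u=Q^{1/p}v\in L^{p'}$. This proves \eqref{eq:int}, and \eqref{eq:far} follows by taking the real part of $Ef$ in Proposition~\ref{prop:far}.

Moreover, $-\Delta u-k^2u=f$ as tempered distributions, that is,
\begin{equation}\label{eq:bessel}
u=(1-\Delta)^{-1}\bigl[(1+k^2)u+f\bigr].
\end{equation}
Recall that $(1-\Delta)^{-1}$ maps $L^t$ into $W^{2,t}$ for $1<t<\infty$ \cite[Chapter V, \S3]{S}, and that $W^{2,t}\subset L^s$ if $t\le s\le\infty$ and $\frac1t-\frac1s<\frac2N$. Since $p<2^*$, we can fix $\eta>0$ with $\frac{p-2}p+\eta<\frac2N$. Suppose that $u\in L^q$ for some $q\in[p,\infty)$. Then $f\in L^{q/(p-1)}$, and \eqref{eq:bessel} gives
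$$
u\in W^{2,q}+W^{2,\frac q{p-1}}\subset L^s,\qquad\text{where }\ \frac1s=\max\Bigl\{\frac1q-\eta,0\Bigr\},
$$
because $\frac{p-1}q-\frac1s\le\frac{p-2}p+\eta<\frac2N$. Starting from $q=p$, we reach $u\in L^\infty$ in finitely many steps. Thus $u,f\in L^q$ for every $q\in[p,\infty)$, and $u\in W^{2,q}$ by \eqref{eq:bessel}. In particular, $u$ is a strong solution, and $u\in\cC^{1,\alpha}$ by Morrey's embedding.
\end{proof}

\section{Existence for decaying weights}\label{sec:dec}

As in \cite{EW}, we use the symmetric mountain pass theorem of Ambrosetti and Rabinowitz \cite{AR}, in the following form (see \cite[Corollary 7.23]{Gh}). Let $J$ be an even $\cC^1$-functional on a real Banach space which satisfies the Palais--Smale condition, $J(0)=0$ and $\inf_{\|v\|=\rho}J(v)>0$ for some $\rho>0$. Assume that there are subspaces $W_1\subset W_2\subset\cdots$ with $\dim W_m=m$ such that $J(v)\to-\infty$ as $\|v\|\to\infty$ in each $W_m$. Then $J$ has an unbounded sequence of critical values.

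\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The functional $J(v)=\frac1{p'}\|v\|_{p'}^{p'}-\frac12\ps v{\mK v}$ on $L^{p'}$ is even and of class $\cC^1$, with $J'(v)=|v|^{p'-2}v-\mK v$. Since $p'<2$, it has a positive infimum on small spheres around $0$. Moreover,
\begin{equation}\label{eq:J}
J(v)-\tfrac12\ps{J'(v)}v=\bigl(\tfrac1{p'}-\tfrac12\bigr)\|v\|_{p'}^{p'},
\end{equation}
so every Palais--Smale sequence $(v_n)_n$ is bounded. The operator $\mK$ is compact, by \eqref{eq:loc} and the bound $\|\mK v\|_{L^p(M_R)}\le C\|Q\|_{L^\infty(M_R)}^{1/p}\|v\|_{p'}$. Along a subsequence, $|v_n|^{p'-2}v_n=\mK v_n+J'(v_n)$ therefore converges in $L^p$, and so $v_n$ converges in $L^{p'}$.

Next we construct nested spaces $W_m$ of bounded, compactly supported functions on which $\ps v{\mK v}$ is positive definite, starting from $W_0=\{0\}$. For $w\in W_m$, the function $\mR(Q^{1/p}w)$ is bounded, as $\Psi\in L^1+L^p$. Since $W_m$ is finite-dimensional, there is a constant $C_m$, independent of $\delta$, such that
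$$
|\ps{e_\delta}{\mK w}|\le\|\mR(Q^{\frac1p}w)\|_\infty\le C_m\ps w{\mK w}^{\frac12}\qquad\text{for }w\in W_m .
$$
By \eqref{eq:pos} we can choose $\delta$ with $\ps{e_\delta}{\mK e_\delta}>C_m^2$. Then $e_\delta\notin W_m$, and the form is positive definite on $W_{m+1}:=W_m\oplus\R e_\delta$. As $p'<2$, we have $J(v)\to-\infty$ as $\|v\|_{p'}\to\infty$ in each $W_m$.

We obtain critical points $\pm v_n$ of $J$, and $\|v_n\|_{p'}\to\infty$ by \eqref{eq:J}. Lemma~\ref{lem:sol} turns them into solutions $\pm u_n$ with $\|Q\|_\infty\|u_n\|_p^p\ge\|v_n\|_{p'}^{p'}\to\infty$.
\end{proof}

\section{Existence for periodic weights}\label{sec:per}

Let $p>2_*$ and let $Q$ be $\Z^N$-periodic. We put
$$
\mu=\sup\bigl\{\ps v{\mK v}:\ \|v\|_{p'}\le1\bigr\}.
$$
Then $0<\mu<\infty$ by \eqref{eq:pos} and \eqref{eq:KRS}, and $\ps v{\mK v}\le\mu\|v\|_{p'}^2$ for all $v\in L^{p'}$.

\begin{lemma}\label{lem:max}
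There is $v\in L^{p'}$ with $\|v\|_{p'}=1$ and $\ps v{\mK v}=\mu$.
\end{lemma}

\begin{proof}
Take $v_n$ with $\|v_n\|_{p'}\le1$ and $\ps{v_n}{\mK v_n}\to\mu$. Then $\mR(Q^{1/p}v_n)\not\to0$ in $L^p$. By Theorem~\ref{thm:nonv}(ii), there are $z_n\in\Z^N$ such that $Q^{1/p}v_n(\cdot+z_n)$ does not tend weakly to $0$. Since $\mK$ commutes with integer translations, we may translate and pass to a subsequence so that $v_n\weakto v\neq0$. Put $t=\|v\|_{p'}^{p'}\in(0,1]$ and $h_n=v_n-v\weakto0$.

Fix $R>0$ and let $\tilde h_n=1_{M_R}h_n$. We have $h_n+\tilde h_n\weakto0$, so \eqref{eq:loc} gives
$$
\ps{h_n}{\mK h_n}-\ps{\tilde h_n}{\mK\tilde h_n}=\ps{1_{B_R}h_n}{\mK(h_n+\tilde h_n)}\to0 .
$$
Since also $\ps{h_n}{\mK v}\to0$, we find
$$
\mu=\ps v{\mK v}+\lim_{n\to\infty}\ps{h_n}{\mK h_n}\le\ps v{\mK v}+\mu\limsup_{n\to\infty}\|\tilde h_n\|_{p'}^2 .
$$
The triangle inequality and the weak lower semicontinuity of the norm of $L^{p'}(B_R)$ yield
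$$
\limsup_{n\to\infty}\|\tilde h_n\|_{p'}\le\Bigl(1-\int_{B_R}|v|^{p'}dx\Bigr)^{\frac1{p'}}+\|v\|_{L^{p'}(M_R)} .
$$
Letting $R\to\infty$, we arrive at
$$
\mu\le\ps v{\mK v}+\mu(1-t)^{\frac2{p'}}\le\mu\Bigl(t^{\frac2{p'}}+(1-t)^{\frac2{p'}}\Bigr).
$$
As $\frac2{p'}>1$ and $t>0$, this forces $t=1$, and then $\ps v{\mK v}=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
The function $v$ of Lemma~\ref{lem:max} minimizes $w\mapsto\mu\|w\|_{p'}^2-\ps w{\mK w}$ on $L^{p'}$. Differentiating at $v$ gives $\mK v=\mu|v|^{p'-2}v$. Hence $\tilde v=\mu^{-1/(2-p')}v$ is a nonzero solution of $\mK\tilde v=|\tilde v|^{p'-2}\tilde v$. By Lemma~\ref{lem:sol}, $u=\mR(Q^{1/p}\tilde v)$ is nontrivial and has all the required properties.
\end{proof}

\end{document}
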